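\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Random subgroups, automorphisms, overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Guirardel and Levitt: if $G$ is hyperbolic relative to slender subgroups and $H$ is a random subgroup, then conjugations by elements of $H$ have finite index among the automorphisms of $G$ preserving $H$. JSJ decompositions, Rips theory and hyperbolic embeddings are replaced by an elementary inequality about lengths in $\R$-trees. The same argument shows that a finitely generated group containing $\F_2$ has no splitting over a small subgroup relative to a random element.
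\end{abstract}

\section{Introduction}

A subgroup $H$ of a group $G$ is always preserved by the conjugations by its own elements. These form a normal subgroup $\Inn_H(G)$ of the group $\Aut(G,H)$ of all automorphisms $\alpha$ such that $\alpha(H)=H$. Guirardel and Levitt proved that, in the presence of negative curvature, a random subgroup is preserved by little else \cite[Theorem 1.1]{GL21}. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[Theorem \ref{aut}]\label{intro-aut}
Let $G$ be hyperbolic relative to a finite family of slender subgroups, and let $H$ be a random subgroup of $G$. With probability tending to $1$, the group $\Aut(G,H)/\Inn_H(G)$ is finite.
\end{thm}

Here $H$ is generated by $p\ge1$ independent random walks of length $n$, and $n\to\infty$ (Definition \ref{rw}). A group is slender if each of its subgroups is finitely generated. Torsion is allowed. Peripheral subgroups are understood to be proper, since otherwise $\Z^2$ would be a counterexample.

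The proof in \cite{GL21} first adds a finite extension of $H$ to the peripheral structure, using the hyperbolic embedding theorem of Maher--Sisto \cite{MS}. If $H$ is preserved by too many automorphisms, two applications of a structure theorem from \cite{GL15}, which rests on Rips theory, yield a splitting in which an infinite subgroup of $H$ is elliptic. Such splittings are then excluded by means of an acylindrical JSJ tree \cite{GL17}, a combinatorial non-splitting criterion, and matching estimates, with a separate argument for surface groups. Related later work of Genevois--Horbez \cite{GH} shows that $\Aut(G)$ is acylindrically hyperbolic when $G$ is non-elementary; it also depends on JSJ theory, and on projection complexes.

We keep from \cite{GL21} the idea that a random element should be hyperbolic in all suitable trees at once. But we prove this directly for $\R$-trees, so that there is no need to produce a splitting or to compare it with a JSJ tree. Call a group \emph{small} if it does not contain the free group $\F_2$.

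\begin{thm}[Theorem \ref{trees}]\label{intro-trees}
Let $G$ be any finitely generated group containing $\F_2$. With probability tending to $1$, a random subgroup of $G$ acts freely on every $\R$-tree on which $G$ acts with small arc stabilizers and no global fixed point.
\end{thm}

This extends the non-splitting theorem \cite[Theorem 1.5]{GL21}, and appears to be new in this generality. For very small actions of free groups, the genericity of such ``filling'' elements goes back to Kapovich--Lustig \cite{KL} and Solie \cite{Sol}.

The proof is based on the following principle (Lemma \ref{overlap}).

{\it In a tree with small arc stabilizers, the translates of a set by the elements of a free basis are almost disjoint.}

Long disjoint subwords of a random word form a free basis. This is a property of the word alone, so the principle applies to all trees simultaneously. It shows that the path traced by the word in a tree overlaps itself too little to come back to its origin.

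Apart from basic facts about trees and hyperbolic spaces, we quote two results: an estimate for a random walk on one fixed hyperbolic space (Theorem \ref{away}), and the Bestvina--Paulin construction of a limit tree (Theorem \ref{limit}). The latter also underlies the original proof, where it is the step preceding Rips theory. We do not revisit the deterministic criteria of \cite{GL21}, or the sharper statements about free groups obtained there by peak reduction.

\section{Notations and conventions}

Throughout, $G$ is a finitely generated group, and $\mu$ is a probability measure on $G$ whose support $S$ is finite and generates $G$ as a semigroup.

\begin{dfn}[Random subgroup]\label{rw}
Fix $p\ge1$. Let $w_1,\dots,w_p$ be words of length $n$ whose letters are chosen independently according to $\mu$. The \emph{random subgroup} is $H=\langle w_1,\dots,w_p\rangle$. A property holds \emph{generically} if its probability tends to $1$ as $n\to\infty$.
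\end{dfn}

A \emph{walk} is a random word with independent letters, either all of law $\mu$ or all of law $\check\mu$, where $\check\mu(g)=\mu(g^{-1})$. Thus the inverse of a walk is a walk. We use the same notation for a word and for its value in $G$. Subwords consist of consecutive letters, and are \emph{disjoint} if they occupy disjoint sets of positions. A family of $N$ elements of $G$ is \emph{free} if it is a basis of a free subgroup of rank $N$.

All actions are isometric. A geodesic space is \emph{$\delta$-hyperbolic} if any four points satisfy
\[
d(x,y)+d(z,t)\le\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+2\delta.
\]
For $\R$-trees one may take $\delta=0$. Given a base point $o$, we write $|g|_o=d(o,go)$, and $\|g\|=\lim_j|g^j|_o/j$ for the translation length. The element $g$ is \emph{hyperbolic} if $\|g\|>0$. An action is \emph{non-elementary} if there are two hyperbolic elements with no common fixed point at infinity.

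A \emph{small tree} is an $\R$-tree $T$ with an action of $G$ having no global fixed point, such that the pointwise stabilizer of each non-degenerate arc is small. We do not require minimality. The pointed tree $(T,o)$ is \emph{normalized} if $|s|_o\le1$ for all $s\in S$, and $\|st\|=1$ for some $s,t\in S$. The same then holds with $S^{-1}$ in place of $S$. If $K\subset T$ is a finite union of segments, $|K|$ is its Lebesgue measure (its total length).

\section{An overlap inequality}

\begin{lem}\label{overlap}
Let $T$ be a small tree, $K\subset T$ a finite union of segments, and $g_1,\dots,g_N$ a free family. Then
\begin{align}
\sum_{i=1}^N|K\cap g_iK|&\le|K|,\label{ov1}\\
\Bigl|\bigcup_{i=1}^N g_iK\Bigr|&\ge(N-1)|K|.\label{ov2}
\end{align}
In particular, the set of points lying in at least two of the $g_iK$ has measure at most $|K|$.
\end{lem}

Inequality \eqref{ov1} is a variant of the classical bound for systems of isometries with independent generators (see Gaboriau--Levitt--Paulin \cite{GLP} and Gaboriau \cite{Gab}), and the use of polynomial growth comes from that theory. We give a complete proof.

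\begin{proof}
Let $F=\langle g_1,\dots,g_N\rangle$. For $x\in K$, let $W_x$ be the set of reduced words $\sigma_r\cdots\sigma_1$ in the letters $g_i^{\pm1}$, with $r\ge0$, such that $\sigma_j\cdots\sigma_1x\in K$ for all $j\le r$. We claim that, for almost every $x$, the number of words of length at most $r$ in $W_x$ is bounded by a polynomial in $r$.

Partition $K$ into finitely many intervals, and identify them with disjoint intervals of $\R$. Each letter, viewed as a partially defined map from $K$ to $K$, is piecewise of the form $x\mapsto\pm x+c$, with $c$ in a fixed finite set. Words of length at most $r$ in $W_x$ therefore send $x$ to points $\pm x+\sum_c n_cc$, with integers $|n_c|\le r$. There are polynomially many such points.

Next, for each $g\in F$ and each of the segments $J$ making up $K$, discard the endpoints of the segment $J\cap\mathrm{Fix}(g)$. This removes countably many points. If $x$ remains, any two elements of its stabilizer $F_x$ fix a common non-degenerate arc. They generate a small subgroup of $F$, so they commute. Hence $F_x$ is cyclic, and each coset of $F_x$ contains at most $4r+1$ words of length at most $r$. The claim follows.

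Fix $0<\theta<1$. By the claim, the measurable function
\[
f(x)=\sum_{w\in W_x}\theta^{\mathrm{length}(w)}\ge1
\]
is finite almost everywhere on $K$. For a letter $\sigma$, let $f_\sigma(x)$ be the contribution of the words with $\sigma_1=\sigma$, so that $\sum_\sigma f_\sigma\le f$. Suppose that $x$ and $y=g_ix$ are points of $K$ at which $f$ is finite. Put $A=f(x)-f_{g_i}(x)$ and $B=f(y)-f_{g_i^{-1}}(y)$. Deleting the letter $\sigma_1$ shows that $f_{g_i}(x)=\theta B$ and $f_{g_i^{-1}}(y)=\theta A$, so
\[
\frac{f_{g_i}(x)}{f(x)}+\frac{f_{g_i^{-1}}(y)}{f(y)}
=\frac{\theta B}{A+\theta B}+\frac{\theta A}{B+\theta A}\ge\theta.
\]
Integrate over $x\in K\cap g_i^{-1}K$ and sum over $i$. Since $g_i$ preserves length, we get
\[
\theta\sum_i|K\cap g_iK|\le\int_K\sum_\sigma\frac{f_\sigma}{f}\le|K|.
\]
Letting $\theta\to1$ proves \eqref{ov1}.

For \eqref{ov2}, apply \eqref{ov1} to $K'=K\cup\bigcup_ig_iK$. As $K'\cap g_iK'$ contains $g_iK$, this gives $N|K|\le|K'|\le|K|+|\bigcup_ig_iK|$. Finally, the set of points covered at least twice has measure at most $N|K|-|\bigcup_ig_iK|$.
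\end{proof}

\section{Random walks and free families}\label{sec-free}

In this section $G$ acts on a $\delta$-hyperbolic space $X$ with base point $o$. The arguments are standard ping-pong.

\begin{dfn}[Separated family]
A family $(v_i)$ of elements of $G$ is \emph{$c$-separated at $o$} if
\[
|xy|_o\ge\max\{|x|_o,|y|_o\}+c
\]
whenever $x=v_i^{\pm1}$ and $y=v_j^{\pm1}$ with $i\ne j$ (for all choices of signs).
\end{dfn}

The next lemma is a form of the chain lemma of Gromov and Delzant (see \cite{Del}).

\begin{lem}\label{chain}
Suppose that $v_1,\dots,v_{2N}$ is $c$-separated at $o$, with $c>2\delta$, and let $g_i=v_{2i-1}v_{2i}$. Then the family $(g_i)$ is free, the orbit map of $F=\langle g_1,\dots,g_N\rangle$ into $X$ is a quasi-isometric embedding, and $\|h\|\ge c-2\delta$ for all $h\in F\setminus\{1\}$.
\end{lem}

\begin{proof}
It suffices to show that $|h|_o\ge(c-2\delta)r$ when $h$ is a reduced word of length $r\ge1$ in the $g_i^{\pm1}$. Expand it as $h=x_1\cdots x_{2r}$ in the $v_i^{\pm1}$, and note that consecutive letters come from different $v_i$'s. Let $z_j=x_1\cdots x_jo$ and $D_j=d(o,z_j)$. For $1\le j<2r$, hyperbolicity applied to $o,z_j,z_{j-1},z_{j+1}$ gives
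\[
D_j+|x_jx_{j+1}|_o\le\max\{D_{j-1}+|x_{j+1}|_o,\ D_{j+1}+|x_j|_o\}+2\delta,
\]
whence $D_j+c-2\delta\le\max\{D_{j-1},D_{j+1}\}$. Since $D_0\le D_1$, induction yields $D_{j+1}\ge D_j+c-2\delta$ for these $j$. Thus $D_{2r}\ge(2r-1)(c-2\delta)$.
\end{proof}

Now assume that the action is non-elementary. We use the following ``walking-away'' estimate of Boulanger--Mathieu--Sert--Sisto, applied to $\mu$ and $\check\mu$. It refines the linear progress proved by Maher--Tiozzo \cite{MT}.

\begin{thm}[{\cite[Theorem 2.6 and Appendix B]{BMSS}}]\label{away}
There are $\varepsilon,c_1,c_2>0$ such that, for every $z\in X$ and every $m$, a walk $y$ of length $m$ satisfies $d(z,yo)>d(z,o)+\varepsilon m$ with probability at least $1-c_1e^{-c_2m}$.
\end{thm}

\begin{lem}\label{free}
There are $C,\eta>0$ with the following property. Consider independent walks of total length $\ell\ge1$, and an integer $m\ge1$. With probability at least $1-C\ell^4e^{-\eta m}$, every family of disjoint subwords of length at least $m$ is free, and generates a subgroup which is quasi-isometrically embedded in $X$.
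\end{lem}

\begin{proof}
By increasing $C$ we may assume that $m$ is large. Let $x,y$ be independent walks of length at least $\lfloor m/2\rfloor$. Condition on $x$ and apply Theorem \ref{away} with $z=x^{-1}o$. We get $|xy|_o\ge|x|_o+2\delta+1$, except with a probability which is exponentially small in $m$. Using $y^{-1},x^{-1}$ in place of $x,y$, we likewise get $|xy|_o\ge|y|_o+2\delta+1$.

There are at most $\ell^4$ pairs of subwords. So, with the stated probability, every family of disjoint subwords of length at least $\lfloor m/2\rfloor$ is $(2\delta+1)$-separated. Given disjoint subwords of length at least $m$, cut each of them into two halves and apply Lemma \ref{chain}.
\end{proof}

\section{Random subgroups acting on small trees}

Cut each generator of the random subgroup $H$ into two halves: $w_i=v_{2i-1}v_{2i}$, with lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.

\begin{thm}\label{trees}
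Assume that $G$ contains $\F_2$. Generically, the family $v_1,\dots,v_{2p}$ is $1$-separated at $o$ in every normalized small tree $(T,o)$. Consequently, generically, $H$ acts freely on every small tree, and $G$ has no non-trivial splitting over a small subgroup in which $w_1$ is elliptic.
\end{thm}

We begin with two standard observations.

\begin{lem}\label{normal}
Any small tree $T$ becomes normalized after rescaling and choosing a suitable base point. If $G$ contains $\F_2$, the action on $T$ is non-elementary.
\end{lem}

\begin{proof}
Let $C_g$ be the axis or the fixed set of $g$. Recall that $d(x,gx)=\|g\|+2d(x,C_g)$, and that $\|gh\|=\|g\|+\|h\|+2d(C_g,C_h)$ if $C_g\cap C_h=\emptyset$ (see \cite{CM,Pau89}). Put $\tau=\max_{s,t\in S}\|st\|$. For $s\in S$ we have $\|s\|\le\tau/2$, and these formulas show that the subtree $B_s=\{x\mid d(x,sx)\le\tau\}$ contains $C_s$ and meets $C_t$ for every $t\in S$. The subtrees $B_s$ thus meet pairwise, so they have a common point $o$. Since $G$ does not fix $o$, we have $\tau>0$, and we divide the metric by $\tau$.

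If the action is elementary, $G$ fixes an end or preserves a line \cite{CM}. Some non-abelian free subgroup of $G$ then fixes an end, and each element of its commutator subgroup fixes a ray going to that end. Two non-commuting such elements fix a common ray, contradicting smallness.
\end{proof}

We may assume that a small tree exists, as otherwise the theorem is vacuous. We can therefore fix one non-elementary action of $G$, and Lemma \ref{free} is available. The key step is an analogue of Theorem \ref{away} which holds in all small trees at the same time.

\begin{prop}\label{key}
Let $a,b$ be independent walks with lengths between $n/3$ and $n$. Generically, every normalized small tree $(T,o)$ satisfies $d(ao,bo)\ge|b|_o+1$.
\end{prop}

\begin{proof}
Replacing $S$ by $S^{-1}$ if necessary, we assume that the letters of $a$ have support $S$. Set
\[
\kappa=2\,\#S,\qquad L=\lceil\sqrt{\log n}\,\rceil,\qquad k=3\kappa L,\qquad M=L^3,\qquad N=M^2.
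\]

\emph{Step 1: two conditions on the words.}
Divide $a$ into consecutive \emph{windows} of length $2M+2k$, ignoring the remainder. Each window consists of a \emph{core} of length $2k$ between two \emph{flanks} of length $M$. We claim that the following hold generically.
\begin{itemize}
\item[(A)] Every family of disjoint subwords of $a$ and $b$ of length at least $M$ is free.
\item[(B)] For all $s,t\in S$, there are $N$ windows whose core is the word $(st)^k$, such that every family of disjoint subwords of length at least $L$ of their flanks is free.
\end{itemize}
By Lemma \ref{free}, condition (A) fails with probability at most $C(2n)^4e^{-\eta M}$. This tends to $0$ because $M\ge(\log n)^{3/2}$.

For (B), fix $s,t$. There are $n^{1-o(1)}$ windows, and each of them independently has core $(st)^k$ with probability $e^{-O(L)}=n^{-o(1)}$. The number of windows with this core is binomial with mean $n^{1-o(1)}$, so generically it is at least $N$. Take the first $N$. Conditionally on all the cores, their flanks are independent walks of total length $2MN=2L^9$. By Lemma \ref{free}, the freeness required in (B) fails with probability at most $C(2L^9)^4e^{-\eta L}$, which also tends to $0$.

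From now on $a,b$ are fixed words satisfying (A) and (B), and $(T,o)$ is any normalized small tree. Let
\[
K=\bigcup_{s\in S\cup S^{-1}}[o,so],\qquad\text{so that }|K|\le\kappa.
\]
Denote by $a_j$ and $b_j$ the prefixes of length $j$. The segment $[a_jo,a_{j+1}o]$ lies in both $a_jK$ and $a_{j+1}K$, and similarly for $b$.

\medskip
\emph{Step 2: distant overlaps are small.}
Consider the prefixes $a_j,b_j$ with $j\ge M$, indexed by their positions. Say that two of them are \emph{distant} if one comes from $a$ and the other from $b$, or if their lengths differ by at least $M$. Let $Z_0$ be the union of the sets $gK\cap g'K$, over all distant pairs $g,g'$.

Any family of pairwise distant prefixes is free. Indeed, Nielsen moves change its members $a_{j_1},a_{j_2},\dots$, listed by increasing length, into the disjoint subwords $a_{j_1},a_{j_1}^{-1}a_{j_2},\dots$, and similarly for those coming from $b$. Then (A) applies.

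We choose such a family by an auxiliary random procedure. Mark each prefix independently with probability $1/(8M)$, and keep those marked prefixes which are distant from all other marked ones. A given distant pair is kept with probability at least
\[
\frac1{(8M)^2}\Bigl(1-\frac{4M}{8M}\Bigr)=\frac1{128M^2}.
\]
So each point of $Z_0$ lies in $gK$ for at least two kept prefixes $g$, with at least this probability. By Lemma \ref{overlap}, the set of points so covered always has measure at most $\kappa$. Taking expectations gives $|Z_0|\le128\kappa M^2$.

Let $Z$ be the union of $Z_0$ and of the sets $a_jK,b_jK$ with $0\le j<M$. Since $[o,ao]$ is covered by the $a_jK$, and $[o,bo]$ by the $b_jK$, we have
\begin{equation}\label{Z}
[o,ao]\cap[o,bo]\subset Z\qquad\text{and}\qquad|Z|\le130\kappa M^2.
\end{equation}

\emph{Step 3: the segment $[o,ao]$ is long.}
Choose $s,t\in S$ with $\|st\|=1$. Let $u=(st)^k$ and $I=[o,uo]$, so that $k\le|I|\le2k$. Consider the $N$ windows provided by (B). If the $r$-th core runs from position $j_r$ to position $j_r+2k$, it determines the segment
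\[
I_r=[a_{j_r}o,a_{j_r+2k}o]=a_{j_r}I.
\]
The prefixes $a_{j_r}$ have length at least $M$ and are pairwise distant, so they form a free family. By \eqref{ov2},
\begin{equation}\label{cores}
\Bigl|\bigcup_{r=1}^NI_r\Bigr|\ge(N-1)k.
\end{equation}

We bound the part of this union lying outside $[o,ao]\cup Z$. Let $x\in I_r$ be such a point. Because $T$ is a tree, $x$ belongs to $[o,a_{j_r}o]$ or to $[a_{j_r+2k}o,ao]$. It thus lies in $a_{j_r-q}K$ or in $a_{j_r+2k+q}K$ for some $q\ge0$. It also lies in $a_jK$ for some $j\in[j_r,j_r+2k]$, so $x\notin Z$ forces $q<M$.

Fix $q<M$, and consider the left flanks. We have
\[
\sum_{r=1}^N|I_r\cap a_{j_r-q}K|=\sum_{r=1}^N|I\cap g_rK|,
\]
where $g_r=a_{j_r}^{-1}a_{j_r-q}$ is the inverse of a subword of length $q$ of the $r$-th left flank. If $q<L$, we bound this sum by $N\kappa$. If $q\ge L$, the family $(g_r)$ is free by (B), and \eqref{ov1} applied to $I\cup K$ bounds the sum by $2k+\kappa$. The same bounds hold for the right flanks, with $u^{-1}I$ in place of $I$ and $g_r=a_{j_r+2k}^{-1}a_{j_r+2k+q}$.

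Summing over $q$ and over the two sides, and using \eqref{Z} and \eqref{cores}, we obtain
\[
|a|_o\ge(N-1)k-2LN\kappa-2M(2k+\kappa)-|Z|=\kappa LM^2-O(M^2),
\]
where the implied constant depends only on $\kappa$. By \eqref{Z} again,
\[
d(ao,bo)-|b|_o=|a|_o-2\,\bigl|[o,ao]\cap[o,bo]\bigr|\ge\kappa LM^2-O(M^2).
\]
Since $L\to\infty$, this is at least $1$ for $n$ large, independently of $(T,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Let $x=v_i^{\pm1}$ and $y=v_j^{\pm1}$ with $i\ne j$. They are independent walks, and $|xy|_o=d(x^{-1}o,yo)$. Apply Proposition \ref{key} to $(x^{-1},y)$ and to $(y,x^{-1})$. The number of such pairs depends only on $p$, so the first assertion follows. By Lemmas \ref{normal} and \ref{chain}, every non-empty reduced word in the $w_i^{\pm1}$ is then hyperbolic in every small tree. This applies in particular to Bass--Serre trees with small edge stabilizers.
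\end{proof}

\section{Automorphisms}

\begin{thm}\label{aut}
Let $G$ be hyperbolic relative to a finite family of proper slender subgroups, and let $H$ be as in Definition \ref{rw}. Generically, $\Inn_H(G)$ has finite index in $\Aut(G,H)$.
\end{thm}

By relative hyperbolicity, $G$ has a properly discontinuous, geometrically finite action on a proper $\delta$-hyperbolic space $X$, with slender parabolic subgroups \cite{Bow}. Unless $G$ is virtually cyclic, this action is non-elementary and $G$ contains $\F_2$. In that case we use the compactness theorem of Bestvina \cite{Bes} and Paulin \cite{Pau91}, as extended by Belegradek--Szczepa\'nski.

\begin{thm}[{\cite[Theorem 1.2, its proof, and Remark 2.1]{BS}}]\label{limit}
Let $(\alpha_j)$ be an infinite sequence of automorphisms with distinct images in $\Out(G)$. The actions of $G$ on $X$ twisted by $\alpha_j$ subconverge, after rescaling, to a small tree $T$. In particular, there are $\lambda_j\to\infty$ such that, for any $o\in T$, one can find $o_j\in X$ for which, along a subsequence,
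\[
|\alpha_j(g)|_{o_j}/\lambda_j\longrightarrow|g|_o\qquad\text{for all }g\in G.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{aut}]
The inner automorphisms preserving $H$ are the conjugations by elements of the normalizer $N_G(H)$. It is therefore enough to show that, generically, $\Aut(G,H)$ has finite image in $\Out(G)$ and $H$ has finite index in $N_G(H)$.

Suppose that $G$ is not virtually cyclic. Generically, the conclusion of Theorem \ref{trees} holds, and $H$ is freely generated by the $w_i$ and quasi-isometrically embedded in $X$ (Lemma \ref{free} with $\ell=pn$ and $m=n$). Fix such an $H$.

If $\Aut(G,H)$ has infinite image in $\Out(G)$, apply Theorem \ref{limit} to a sequence with $\alpha_j(H)=H$. After multiplying the $\lambda_j$ by a constant, we may choose $o$ so that $(T,o)$ is normalized (Lemma \ref{normal}). The family $(v_i)$ is $1$-separated at $o$. This amounts to finitely many inequalities, so for large $j$ in the subsequence the family $(\alpha_j(v_i))$ is $\lambda_j/2$-separated at $o_j$. By Lemma \ref{chain}, every non-trivial element of $\alpha_j(H)=H$ has translation length at least $\lambda_j/2-2\delta$ in $X$. For the fixed element $w_1$ this is absurd, as $\lambda_j\to\infty$.

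The assertion about $N_G(H)$ is the usual consequence of quasiconvexity. Let $h=w_1$. By stability of quasigeodesics there is $R$ such that geodesics between points of $Ho\subset X$ stay $R$-close to $Ho$, and $[h^{-j}o,h^jo]$ passes $R$-close to $o$ for all $j$; here $o$ is now a base point of $X$. If $g\in N_G(H)$, the geodesic $g[h^{-j}o,h^jo]$ passes $R$-close to $go$, and its endpoints are at distance $|g|_o$ from the points $gh^{\pm j}g^{-1}o$ of $Ho$. Taking $j$ large and using thinness of quadrilaterals, we get $d(go,Ho)\le2R+\delta'$, with $\delta'$ depending only on $X$. By properness, $g$ lies in one of finitely many cosets of $H$.

There remains the elementary case, when $G$ is virtually cyclic. Then $\Out(G)$ is finite, and we may assume that $G$ is infinite. If $H$ has infinite index in $N_G(H)$, it is finite and centralized by an element of infinite order, so it fixes both ends of $G$. The torsion elements fixing both ends form a finite set. As $G$ is infinite, the probability that $w_1$ belongs to this set tends to $0$.
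\end{proof}

\end{document}
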